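\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\Fo{\mathscr{F}}
\def\gl{\mathfrak{gl}}
\def\rf#1{(\ref{#1})}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf On the Yangian symmetry of the spin\\[3pt] Calogero--Moser system at infinity}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Khoroshkin, Matushko and Sklyanin on the action of the Yangian $Y(\gl_s)$ in the multicomponent Fock space. The Yangian relations are derived inside the Fock space from canonical commutation relations and one identity for divided differences. No limit of finite systems is taken. The compatibility with the finite systems is obtained as a consequence.
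\end{abstract}

\section{Introduction}
The spin Calogero--Sutherland (CS) system of $N$ bosons carries an action of the Yangian $Y(\gl_s)$, whose quantum determinant produces the commuting Hamiltonians \cite{B}. This action is obtained by applying the functor of V.~Drinfeld \cite{Dr} to the representation of the degenerate affine Hecke algebra by Dunkl operators. For infinitely many particles the system was described in terms of collective fields by H.~Awata, Y.~Matsuo and T.~Yamamoto \cite{AMY}. In the scalar case M.~Nazarov and E.~Sklyanin \cite{NazSk}, and A.~Sergeev and A.~Veselov \cite{SerVes}, expressed all the Hamiltonians of the infinite system through a single Lax, or Dunkl, operator.

S.~Khoroshkin, M.~Matushko and E.~Sklyanin \cite{KMS} found the spin version of this operator. Their main result \cite[Proposition 4]{KMS} states that certain averages of its powers represent $Y(\gl_s)$ in the multicomponent Fock space. They start from the finite Yangian action, rewrite it in terms of polysymmetric functions, and lift it along projections from the Fock space. M.~Nazarov \cite{N} gave another description of the limit, and S.~Khoroshkin and M.~Matushko \cite[Section 3]{KM} shortened the lifting by writing the projections as matrix elements of vertex operators. This route takes the finite theory as an input. It also needs an argument that an identity valid after all projections is valid in the Fock space, since the projections have kernels and exist only for integer values of the zero modes.

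Here we prove the theorem directly, for all complex values of the zero modes at once. The starting observation is that the vertex operators and the averaging maps of \cite{KMS} are annihilation and creation operators of ordinary bosons (Lemma \ref{ccr}). The Dunkl operator is quadratic in these bosons, so moving a boson past it only adds a divided difference. Therefore a product of two Yangian generators can be computed on polynomials in two auxiliary variables, where the Yangian relation reduces to a single commutator. The proof uses no symmetric functions, no $N$-particle spaces and no passage to a limit, and it relies on no quoted result. It is given in Section 3, with one short calculation in the Appendix. In Section 4 we deduce the compatibility with the finite systems \cite[Propositions 2 and 3]{KMS}.

Several ingredients come from earlier work. Formula \rf{L} appears in \cite[Section 3]{KM} as a step in the lifting, and the symmetrization lemma there is a version of \rf{ccr1} for vacuum matrix elements. The link between Dunkl operators and the classical Yang--Baxter equation goes back to I.~Cherednik \cite{Ch}. The solution we use is of Cremmer--Gervais type, see \cite{J}, and we verify it by a three-term relation of the kind used by S.~Fomin and A.~Kirillov \cite{FK}. The resolvent calculation which ends our proof is adapted from the treatment of the Drinfeld functor by S.~Khoroshkin and M.~Nazarov \cite[Section 1]{KN}, \cite[Section 5]{KN2}; the first of these papers also contains a bosonic formula of the same shape as \rf{T}. Finally, an $R$-matrix for Nazarov--Sklyanin Lax operators is the subject of the recent preprint \cite{R}. We do not use it and have not compared it with Lemma \ref{hecke}.

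\section{Dunkl operators and the Yangian}
\subsection{Divided differences}
Let $K_{xy}$ exchange the variables $x$ and $y$. The operator
$$
r_{xy}=\frac{x}{x-y}\,(1-K_{xy})
$$
preserves polynomials. For variables $x_1,x_2,\dots$ we write $K_{ij}$ and $r_{ij}$.

\begin{Lemma}\label{rlemma}
The operator $r_{xy}$ commutes with $x\partial_x+y\partial_y$ and satisfies
\begin{gather}
r_{xy}+r_{yx}=1-K_{xy},\label{unit}\\
[r_{xy},r_{xw}]+[r_{xy},r_{yw}]+[r_{xw},r_{yw}]=0.\label{cybe}
\end{gather}
\end{Lemma}
\begin{Proof}
The first claim says that $r_{xy}$ preserves the total degree, and \rf{unit} is the identity $\frac{x}{x-y}+\frac{y}{y-x}=1$. The classical Yang--Baxter equation \rf{cybe} is checked in the Appendix.
\end{Proof}

\subsection{Yangian and the finite CS system}
The Yangian $Y(\gl_s)$ is generated by the coefficients of the series
$t^{ab}(u)=\delta_{ab}+\sum_{k\geqslant0}t^{ab}_{(k)}u^{-k-1}$, where $1\leqslant a,b\leqslant s$. Its defining relations are
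\begin{equation}\label{yang}
(u-v)\,[t^{ab}(u),t^{cd}(v)]=t^{cb}(u)\,t^{ad}(v)-t^{cb}(v)\,t^{ad}(u).
\end{equation}

Fix a coupling constant $\beta\neq0$. The states of the $N$-particle system are the $S_N$-invariants in
$M_N=(\C^s)^{\otimes N}\otimes\C[x_1,\dots,x_N]$. Its Dunkl operators and Yangian generators are
\begin{equation}\label{finite}
D_i^{(N)}=x_i\partial_{x_i}+\beta\sum_{j\neq i}r_{ij},\qquad
t^{ab}_{k,N}=(-\beta)^{-k}\sum_{i=1}^N E_i^{ab}\bigl(D_i^{(N)}\bigr)^k,
\end{equation}
where $E_i^{ab}$ is the matrix unit acting in the $i$-th copy of $\C^s$. These operators are needed only in Section 4.

\section{The spin CS system in the Fock space}
\subsection{Review of the construction}
We recall the definitions of \cite{KMS}. Fix arbitrary $\lambda_1,\dots,\lambda_s\in\C$. The multicomponent Fock space and its zero modes are
$$
\Fo=\C[\,p_{n,a},\,q_a^{\pm1}\ :\ n\geqslant1,\ 1\leqslant a\leqslant s\,],\qquad
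p_{0,a}=\lambda_a-q_a\frac{\partial}{\partial q_a}.
$$
Thus $q_ap_{0,a}=(p_{0,a}+1)q_a$, that is, $q_a$ acts as $e^{\partial/\partial p_{0,a}}$.\footnote{In \cite{KMS} the eigenvalue of $p_{0,a}$ on $q_1^{\nu_1}\cdots q_s^{\nu_s}$ is printed as $\lambda_a+\nu_a$. We take the sign required by the commutation relations stated there. This only relabels the eigenspaces.}
The vertex operator
$$
V_a(z)=q_a\exp\Bigl(\sum_{n\geqslant1}z^n\frac{\partial}{\partial p_{n,a}}\Bigr)
$$
is an invertible $\C[z]$-linear operator on $\Fo[z]=\Fo\otimes\C[z]$. For all $m,n\geqslant0$ we have
\begin{equation}\label{heis}
\begin{gathered}
{}[p_{m,a},p_{n,b}]=0,\qquad [V_a(x),V_b(y)]=0,\\
V_b(x)\,p_{n,a}=(p_{n,a}+\delta_{ab}\,x^n)\,V_b(x).
\end{gathered}
\end{equation}

Put $\phi_a^-(\xi)=\sum_{n\geqslant0}p_{n,a}\xi^{-n}$. The averaging maps $\E_a:\Fo[z]\to\Fo$ and the Dunkl operator $D:\Fo[z]\to\Fo[z]$ are
\begin{align}
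\E_af&=\oint\frac{d\xi}{\xi}\,\phi_a^-(\xi)V_a^{-1}(\xi)f(\xi),\label{E}\\
Df(z)&=z\partial_zf(z)+\beta\sum_{b}z\oint\frac{d\xi}{\xi^2}\,
\frac{\phi_b^-(\xi)}{1-z/\xi}\,V_b^{-1}(\xi)V_b(z)f(\xi).\label{D}
\end{align}
Here the fraction is expanded in powers of $z/\xi$, and $\oint d\xi$ takes the coefficient of $\xi^{-1}$, which is a finite sum. The operators to be studied are
$$
T^{ab}_k=(-\beta)^{-k}\,\E_aD^kV_b(z):\ \Fo\to\Fo .
$$
In \cite{KMS} the same composition is written as $(-\beta)^{-k}\E^{ab}D^k\iota$, where $\iota F$ is the column with entries $V_b(z)F$, and $\E^{ab}$ applies $\E_a$ to the $b$-th entry. With $L=\beta^{-1}D$, the generating series is
\begin{equation}\label{T}
T^{ab}(u)=\delta_{ab}+\sum_{k\geqslant0}T^{ab}_ku^{-k-1}=\delta_{ab}+\E_a\,(u+L)^{-1}\,V_b(z).
\end{equation}

\subsection{Exchange relations}
We now work with $\Fo$-valued polynomials in several variables. The symbols $\E_a^x$ and $L_x$ denote $\E_a$ and $L$ applied in the variable $x$, with all other variables treated as scalar parameters. In particular, every identity below remains valid in the presence of additional variables.

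\begin{Lemma}\label{ccr}
The maps $V_a$ and $\E_a$ satisfy the canonical commutation relations
\begin{align}
V_b(x)\,\E_a^y\,g(y)&=\E_a^y\,V_b(x)\,g(y)+\delta_{ab}\,g(x)&&\text{for }g\in\Fo[y],\label{ccr1}\\
\E_a^x\,\E_b^y&=\E_b^y\,\E_a^x&&\text{on }\Fo[x,y].\label{ccr2}
\end{align}
\end{Lemma}
\begin{Proof}
Since $V_a(y)$ is invertible, the polynomials $g(y)=y^nV_a(y)F$ with $F\in\Fo$ span $\Fo[y]$. By \rf{E},
$$
\E_a^y\bigl(y^nV_a(y)F\bigr)=p_{n,a}F .
$$
For such $g$, relation \rf{ccr1} is the last relation in \rf{heis} applied to $F$. Likewise $\Fo[x,y]$ is spanned by the polynomials $x^my^nV_a(x)V_b(y)F$. By \rf{heis}, both sides of \rf{ccr2} send this polynomial to $(p_{m,a}p_{n,b}-\delta_{ab}\,p_{m+n,a})F$.
\end{Proof}

\begin{Lemma}\label{exchange}
The Dunkl operator can be written as
\begin{equation}\label{L}
L_x=\beta^{-1}x\partial_x+\sum_b\E_b^w\,r_{xw}\,V_b(w).
\end{equation}
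It satisfies the exchange relations
\begin{align}
V_a(y)\,L_x&=(L_x+r_{xy})\,V_a(y)&&\text{on }\Fo[x],\label{ex1}\\
L_x\,\E_a^y&=\E_a^y\,(L_x+r_{xy})&&\text{on }\Fo[x,y].\label{ex2}
\end{align}
\end{Lemma}
\begin{Proof}
For $f\in\Fo[x]$ we have
$$
V_b^{-1}(w)\,r_{xw}V_b(w)f(x)=\frac{x}{w-x}\Bigl(V_b^{-1}(w)V_b(x)f(w)-f(x)\Bigr).
$$
This is a polynomial, so it does not change when the fraction is replaced by the series $\sum_{k\geqslant1}(x/w)^k$. Multiply by $\phi_b^-(w)$ and take the constant term in $w$. The term with $f(x)$ contains only negative powers of $w$ and drops out. The other term gives the $b$-th summand of \rf{D}. This proves \rf{L}.

Now move $V_a(y)$ through \rf{L} from left to right. It commutes with everything except $\E_a^w$, where \rf{ccr1} produces the extra term $r_{xy}V_a(y)$. This is \rf{ex1}. Next move $\E_a^y$ through \rf{L} from right to left. By Lemma \ref{ccr} it commutes with everything except $V_a(w)$. On a polynomial $g(x,y)$ the extra term is $\E_a^wr_{xw}\,g(x,w)=\E_a^yr_{xy}\,g(x,y)$. This is \rf{ex2}.
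\end{Proof}

Introduce the following operators on $\Fo[x,y]$:
$$
K=K_{xy},\qquad X=L_x+r_{xy},\qquad Y=KXK=L_y+r_{yx}.
$$

\begin{Lemma}\label{hecke}
We have $[X,Y]=(Y-X)K$.
\end{Lemma}
\begin{Proof}
Write $L_y$ in the form \rf{L}, and move $L_x$ past $\E_b^w$ and $V_b(w)$ by the exchange relations. Since $L_x$ commutes with $y\partial_y$ and $r_{yw}$, we get
$$
[L_x,L_y]=\sum_b\E_b^w\,[L_x+r_{xw},\,r_{yw}]\,V_b(w)=\sum_b\E_b^w\,[r_{xw},r_{yw}]\,V_b(w).
$$
Since $r_{xy}$ commutes with $\E_b^w$, $V_b(w)$ and $x\partial_x+y\partial_y$, formula \rf{L} also gives
$$
[r_{xy},L_x+L_y]=\sum_b\E_b^w\,[r_{xy},\,r_{xw}+r_{yw}]\,V_b(w).
$$
By \rf{cybe} these two expressions add up to zero, that is, $[L_x+r_{xy},\,L_y-r_{xy}]=0$. By \rf{unit} we have $L_y-r_{xy}=Y+K-1$. Hence $[X,Y]=KX-XK=(Y-X)K$.
\end{Proof}

\subsection{Yangian action}

\begin{Th}[{\cite[Proposition 4]{KMS}}]\label{main}
For any $\beta\neq0$ and any $\lambda_1,\dots,\lambda_s\in\C$, the series \rf{T} satisfy the relations \rf{yang}. Thus $\Fo$ is a $Y(\gl_s)$-module in which $t^{ab}_{(k)}$ acts as $T^{ab}_k$.
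\end{Th}
\begin{Proof}
All resolvents are formal series in $u^{-1}$ and $v^{-1}$. Put
$$
S^{ab}(u)=T^{ab}(u)-\delta_{ab},\qquad W^{ab}=\E_a\,(u+L)^{-1}(v+L)^{-1}\,V_b(z).
$$
The series $W^{ab}$ is symmetric in $u$ and $v$, and
\begin{equation}\label{W}
(u-v)\,W^{ab}=S^{ab}(v)-S^{ab}(u).
\end{equation}
Fix $a,b,c,d$. For an operator $Z$ on $\Fo[x,y]$ let
$\langle Z\rangle=\E_a^x\,\E_c^y\,Z\,V_b(x)V_d(y)$, which is an operator on $\Fo$. Set
$$
G=(u+X)^{-1}(v+Y)^{-1},\qquad G'=(v+Y)^{-1}(u+X)^{-1}.
$$
Applying first \rf{ccr1}, and then \rf{ex2} and \rf{ex1}, we find
\begin{align*}
S^{ab}(u)S^{cd}(v)
&=\E_a^x(u+L_x)^{-1}\,\E_c^y\,V_b(x)\,(v+L_y)^{-1}V_d(y)+\delta_{bc}W^{ad}\\
&=\langle G\rangle+\delta_{bc}W^{ad}.
\end{align*}
By \rf{ccr2}, exchanging $a$ with $c$ turns $\langle Z\rangle$ into $\langle KZ\rangle$. By \rf{heis}, exchanging $b$ with $d$ turns it into $\langle ZK\rangle$. Exchanging $u$ with $v$ turns $G$ into $KG'K$. So the same formula gives
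\begin{align*}
S^{cd}(v)S^{ab}(u)&=\langle G'\rangle+\delta_{ad}W^{cb},\\
S^{cb}(u)S^{ad}(v)&=\langle KG\rangle+\delta_{ab}W^{cd},\\
S^{cb}(v)S^{ad}(u)&=\langle G'K\rangle+\delta_{ab}W^{cd}.
\end{align*}
Put $C=(u-v)(\delta_{bc}W^{ad}-\delta_{ad}W^{cb})$. Using \rf{W} for the terms linear in $S$, we obtain
\begin{align*}
(u-v)\,[T^{ab}(u),T^{cd}(v)]&=(u-v)\,\langle G-G'\rangle+C,\\
T^{cb}(u)T^{ad}(v)-T^{cb}(v)T^{ad}(u)&=\langle KG-G'K\rangle+C.
\end{align*}
It remains to show that $RG=G'R$ for $R=u-v-K$. Multiply $RG-G'R$ by $(u+X)(v+Y)$ on the left and by $(v+Y)(u+X)$ on the right. Since $K(v+Y)(u+X)=(v+X)(u+Y)K$, the result is
$$
(u+X)(v+Y)R-R(v+Y)(u+X)=(u-v)\bigl([X,Y]-(Y-X)K\bigr),
$$
which vanishes by Lemma \ref{hecke}.
\end{Proof}

\noindent{\bf Remark.} The only properties of $\Fo$ used above are \rf{heis} and the invertibility of $V_a(z)$ on $\Fo[z]$. So the proof applies without change to the version of the Fock space in \cite{KM}, where the zero modes $p_{0,a}$ are polynomial variables.

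\section{Finite systems and Hamiltonians}
In this section we show that the module of Theorem \ref{main} projects onto every finite system. Let $\lambda\in\Z^s$. Let $\langle0|$ be the linear form on $\Fo$ which takes the coefficient of the monomial $q^\lambda=q_1^{\lambda_1}\cdots q_s^{\lambda_s}$. Then $\langle0|\,p_{n,a}=0$ for all $n\geqslant0$, and therefore
\begin{equation}\label{vac}
\langle0|\,\E_a=0,\qquad \langle0|\,D=z\partial_z\,\langle0|.
\end{equation}
Following \cite{KM}, for a sequence of spins $c=(c_1,\dots,c_N)$, for $F\in\Fo$ and $f\in\Fo[z]$, put
$$
\pi_cF=\langle0|\prod_{j=1}^NV_{c_j}(x_j)\,F,\qquad
\pi_{c,i}f=\langle0|\prod_{j\neq i}V_{c_j}(x_j)\,f(x_i).
$$
Let $\pi_NF\in M_N$ be the tensor with components $\pi_cF$.

Suppose that the spin $a$ occurs $\mu_a$ times in $c$. On the subspace where $p_{0,a}=\mu_a$ for all $a$, the map $\pi_c$ drops the factor $q^{\lambda-\mu}$ and substitutes $\sum_{j:\,c_j=a}x_j^n$ for $p_{n,a}$. On the other joint eigenspaces of the zero modes it vanishes. So these maps are the projections of \cite{KMS}. The tensor $\pi_NF$ is $S_N$-invariant because the vertex operators commute. Every invariant tensor arises in this way, because symmetric polynomials are generated by power sums.

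\begin{Prop}[{cf. \cite[Propositions 2 and 3]{KMS}}]\label{proj}
The projections satisfy
$$
\pi_{c,i}\,V_{c_i}(z)=\pi_c,\qquad
\pi_{c,i}\,D=D_i^{(N)}\,\pi_{c,i},\qquad
\pi_c\,\E_a=\sum_{i:\,c_i=a}\pi_{c,i}.
$$
Consequently $\pi_N\,T^{ab}_k=t^{ab}_{k,N}\,\pi_N$.
\end{Prop}
\begin{Proof}
The first equality holds by definition. For the second, move the vertex operators past $D=\beta L$ by \rf{ex1}. Each $V_{c_j}(x_j)$ adds $\beta r_{ij}$, and then \rf{vac} turns $D$ into $x_i\partial_{x_i}$. For the third, move $\E_a$ to the left by \rf{ccr1} and use \rf{vac}. Together they give
$$
\pi_c\,\E_aD^kV_b(z)=\sum_{i:\,c_i=a}\bigl(D_i^{(N)}\bigr)^k\,\pi_{(c_1,\dots,c_{i-1},b,c_{i+1},\dots,c_N)},
$$
which is the last claim written in components.
\end{Proof}

Since $\pi_N$ maps $\Fo$ onto $M_N^{S_N}$, it follows that the operators \rf{finite} represent the Yangian on $M_N^{S_N}$. This is the fact from which the earlier proofs start.

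The Hamiltonians are now obtained as in \cite{KMS}. The coefficients of the quantum determinant
$$
\operatorname{qdet}t(u)=\sum_{\sigma\in S_s}\operatorname{sgn}(\sigma)\,
t^{\sigma(1),1}(u)\,t^{\sigma(2),2}(u-1)\cdots t^{\sigma(s),s}(u-s+1)
$$
are central in $Y(\gl_s)$ \cite[Section 2]{MNO}. By Theorem \ref{main}, the coefficients of $\operatorname{qdet}T(u)$ commute with each other and with all $T^{ab}_k$, for every $\lambda\in\C^s$. For $\lambda\in\Z^s$, Proposition \ref{proj} shows that $\pi_N$ intertwines them with the corresponding Hamiltonians of the $N$-particle system.

\section*{Appendix. The classical Yang--Baxter equation}
We prove \rf{cybe} on rational functions of $(x,y,w)=(x_1,x_2,x_3)$. Put $f_{ij}=x_i/(x_i-x_j)$ and
$\tau=K_{12}K_{23}=K_{23}K_{13}=K_{13}K_{12}$. Moving the permutations to the right gives
\begin{align*}
r_{23}r_{13}&=f_{23}f_{13}\,(1-K_{13})-f_{23}f_{12}\,(K_{23}-\tau),\\
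r_{13}r_{12}&=f_{13}f_{12}\,(1-K_{12})-f_{13}f_{32}\,(K_{13}-\tau),\\
r_{12}r_{23}&=f_{12}f_{23}\,(1-K_{23})-f_{12}f_{13}\,(K_{12}-\tau).
\end{align*}
Since $f_{23}+f_{32}=1$ and $f_{12}f_{23}=f_{13}(f_{12}-f_{32})$, it follows that
$$
r_{23}r_{13}+r_{13}r_{12}-r_{12}r_{23}=r_{13}.
$$
Conjugation by the substitution $(x_1,x_2,x_3)\mapsto(x_3^{-1},x_2^{-1},x_1^{-1})$ exchanges $r_{12}$ with $r_{23}$ and fixes $r_{13}$. Hence also
$$
r_{12}r_{13}+r_{13}r_{23}-r_{23}r_{12}=r_{13}.
$$
The difference of the last two identities is \rf{cybe}.

\end{document}
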